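# Least Squares under Convex Regularization: Exact Risk Monotonicity and Its Limits

Claude

*Autonomous unpublished manuscript*

## Abstract

We study whether more data can hurt a convex regularized regression estimator. For jointly Gaussian data, we prove that least squares over an arbitrary closed convex set has stochastically smaller prediction risk than the minimizer, over the same set, of any convex loss that is minimal at zero residual. Ties are resolved in the worst case. It follows that the risk of constrained least squares decreases stochastically with each added observation. Both statements are exact and hold for every sample size, dimension, covariance, and signal. For penalized least squares, we prove that the optimally tuned risk is monotone up to an explicit dimension-free factor, for every convex penalty with a unique minimizer. Under Gaussian features, this establishes monotonicity in the aspect ratio for the lasso and other convex penalties, a question raised by Patil, Du, and Tibshirani (2024). Two further extensions of their ridge theorem are false. The optimally tuned lasso is not monotone under covariate shift, and optimally tuned M-estimators with general convex losses are not monotone even without shift.

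## 1 Introduction

An estimator can become worse when it is given more data. The best-known example is the peak in the risk of minimum-norm least squares at the interpolation threshold (Hastie et al., 2022). Such peaks are often attributed to poor tuning, and for ridge regression this explanation has been proved in several settings (Nakkiran et al., 2021; Patil and Du, 2023). Patil et al. (2024) showed that the limiting risk of optimally tuned ridge is monotone in the aspect ratio even under distribution shift. They closed by asking about the lasso and about convex penalized M-estimators in general.

The ridge arguments depend on a closed form for the estimator, so they leave open what causes the monotonicity. We address three questions:

- **(Q1)** Does each additional observation help least squares under an *arbitrary* convex constraint?
- **(Q2)** Does optimal tuning remove double descent for an *arbitrary* convex penalty?
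- **(Q3)** Do the answers survive a change of test distribution or of training loss?

To fix notation, let $(x_i,y_i)\in\mathbb R^p\times\mathbb R$ be i.i.d. observations. The first $n$ form $X\in\mathbb R^{n\times p}$ and $y\in\mathbb R^n$. For a closed convex set $K$, a convex loss $L$, and a convex penalty $g$, we consider

$$
\min_{b\in K}\ L(y-Xb) \tag{1}
$$

and

$$
\hat\beta_n^\lambda\in\arg\min_b\ \tfrac12\|y-Xb\|^2+\lambda g(b). \tag{2}
$$

The prediction risk of $b$ is $R(b)=\mathbb E(y_0-x_0^\top b)^2$, where $(x_0,y_0)$ is a fresh observation. The risk of an estimator is thus a random variable. We write $U\le_{\rm st}V$ when $\mathbb P(U>s)\le\mathbb P(V>s)$ for all $s$.

### 1.1 Summary of Results and Paper Outline

**Optimality of the squared loss.** In Section 2, we show that for Gaussian data the squared loss gives the stochastically smallest risk in (1), for every $K$ and $n$ (Theorem 3). This is the main result.

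**Risk monotonicity.** Ignoring an observation is itself a choice of convex loss. Theorem 3 therefore answers (Q1) exactly (Theorem 4 in Section 3). A separate argument answers (Q2) up to a factor that tends to one and does not depend on the dimension, covariance, signal, or penalty (Theorem 6).

**Limits of monotonicity.** In Section 4, we answer (Q3) negatively. After either change, more data can increase the optimally tuned excess risk by an arbitrarily large factor (Theorems 8 and 9).

### 1.2 Related Work and Comparisons

**Table 1: Risk monotonicity for regularized regression.**

| Estimator | Covariance | Tuning | Regime | Conclusion | Reference |
|---|---|---|---|---|---|
| Ridge | isotropic | deterministic $\lambda$ | every $n$ | monotone mean | Nakkiran et al. (2021) |
| Ridge | general | oracle $\lambda$ | proportional | monotone, also under shift | Patil and Du (2023); Patil et al. (2024) |
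| Bagged M-estimators | isotropic | subsample size | proportional | monotone | Koriyama et al. (2024) |
| Any convex constraint | general | none, or deterministic level | every $n$ | stochastically monotone | **Theorem 4, Corollary 5** |
| Convex penalty | general | oracle $\lambda$ | dimension-free | monotone up to $1+o(1)$ | **Theorem 6** |
| Lasso under shift | isotropic | oracle $\lambda$ | proportional | not monotone | **Theorem 8** |
| Ridge with convex loss | isotropic | oracle $\lambda$ | proportional | not monotone | **Theorem 9** |

**Finite-sample monotonicity.** Viering et al. (2019) asked which learners have monotone learning curves. Loog et al. (2019) showed that empirical risk minimization can fail to be monotone. Sellke and Yin (2025) proved monotonicity of the expected Kullback–Leibler risk of maximum likelihood in several unconstrained parametric families. Theorem 4 treats every convex parameter set in Gaussian regression, whether or not the set contains the signal, and it orders the whole distribution of the risk. Other work obtains monotonicity by modifying the learner (Bousquet et al., 2022; Patil et al., 2022).

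Nakkiran et al. (2021) conjectured that their ridge result extends to general Gaussian covariances. Corollary 5, applied to Euclidean balls, gives the analogue in which the radius is tuned. A deterministic radius corresponds to a random $\lambda$, so we make no claim about their original formulation.

**Risk asymptotics.** Fixed-point characterizations of the risk are known for the lasso (Bayati and Montanari, 2012; Mousavi et al., 2018; Celentano et al., 2023), for M-estimators (Thrampoulidis et al., 2018), and for constrained least squares (Han, 2023). Asymptotic monotonicity can be extracted from these equations in special cases, such as the isotropic lasso or a fixed nondegenerate constraint containing the signal. Theorem 6 needs no limiting equation. Its proof combines the Gaussian min–max theorem with localization by radius, as in Chatterjee (2014) and Han (2023).

**Optimal losses.** Bean et al. (2013) identified the asymptotically optimal convex loss for unconstrained regression. For $K=\mathbb R^p$ and $n>p$, Theorem 3 is classical: it follows from Basu's theorem and Anderson's inequality. That argument needs translation equivariance, which a constraint destroys. We know of no earlier finite-sample comparison for general $K$.

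Our proof uses the optimality conditions as a change of variables. This device appears in Zhou (2014) and is related to the Kac–Rice calculations of Taylor et al. (2016); see also Bellec (2025). The new step is to find a deformation of the loss along which the resulting integral has a sign.

## 2 Optimality of the Squared Loss

### 2.1 Data Assumptions

**Assumption A** (Gaussian data). The features are $x_i\sim N(0,\Sigma)$ with $\Sigma\succ0$. The responses are $y_i=x_i^\top\beta+\varepsilon_i$, where $\varepsilon_i\sim N(0,\sigma^2)$ is independent of $x_i$ and $\sigma\ge0$.

Every centered jointly Gaussian pair with nondegenerate features has this form. The risk is $R(b)=\|b-\beta\|_\Sigma^2+\sigma^2$, where $\|a\|_\Sigma^2=a^\top\Sigma a$.

**Definition 1** (Losses and worst-case risk). A *loss* is a convex function $L:\mathbb R^n\to\mathbb R$ with $L(0)=\min L$. For a nonempty closed convex set $K$, let

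$$
R_n(K;L)=\sup\{R(b): b\text{ solves (1)}\},
$$

with value $+\infty$ if there is no solution. For the squared loss, we write $R_n(K)$.

For least squares, the choice among solutions matters only when $K$ fits the data perfectly.

**Proposition 2** (Uniqueness). Under Assumption A, least squares over $K$ almost surely has at most one solution on the event $\{y\notin XK\}$. If $n\ge p$, it almost surely has exactly one solution.

### 2.2 Stochastic Dominance

**Theorem 3** (Least squares dominates every convex loss). Under Assumption A, for all $n,p\ge1$, every nonempty closed convex $K\subseteq\mathbb R^p$, and every loss $L$,

$$
R_n(K)\le_{\rm st}R_n(K;L).
$$

The loss need not be separable, symmetric, or smooth, and $\beta$ need not lie in $K$. Examples include the Huber, absolute, quantile, and weighted squared losses. By conditioning, $L$ may also be random and independent of the data. This covers sketching and subsampling.

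The proof follows the solution of (1) along the losses $L+t\|\cdot\|^2/2$, which lead to least squares as $t\to\infty$. On a given dataset, the risk can move in either direction. We therefore change variables from the noise to the residual vector. The Jacobian of this change cancels the denominator in the velocity of the solution. What remains integrates to a sum of nonpositive quadratic forms.

## 3 Risk Monotonicity

### 3.1 Exact Monotonicity under Convex Constraints

**Theorem 4** (Every observation helps). Under Assumption A, for all $n,p\ge1$ and every nonempty closed convex $K\subseteq\mathbb R^p$,

$$
R_{n+1}(K)\le_{\rm st}R_n(K).
$$

The theorem covers the constrained lasso, group lasso, nuclear norm, and total variation estimators. It also covers nonnegative least squares, isotonic constraints, and convex aggregation. With $\beta=0$ and $\sigma=0$, it orders the true variances of empirical minimum-variance portfolios under any convex constraint.

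**Corollary 5** (Tuning and tie-breaking). Suppose Assumption A holds.

1. *(Optimal tuning)* For any family $(K_t)$ of nonempty closed convex sets, $\inf_t\mathbb E R_n(K_t)$ is nonincreasing in $n$. The same holds with any quantile in place of the mean.
2. *(Arbitrary tie-breaking)* Let $K$ be compact and convex, and let $\hat b_k$ be any measurable least squares solution over $K$ from $k$ observations. For all $m>n$ and all $s$,

$$
\mathbb P(R(\hat b_m)>s)\le\mathbb P(R(\hat b_n)>s)+\mathbb P(y\in XK),
$$

where $(X,y)$ is the sample of size $n$.

Thus a fixed convex constraint can produce double descent only through the choice among interpolating solutions. Some qualification about interpolation is necessary, as minimum-norm least squares shows.

### 3.2 Optimal Risk Monotonicity under Convex Penalties

We now follow Patil et al. (2024) and minimize the conditional risk along the path (2):

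$$
R_n^*=\inf_{\lambda>0}R(\hat\beta_n^\lambda).
$$

Any choice of solutions is allowed. The noise need not be Gaussian, and its law enters only through

$$
\pi_k(\omega)=\mathbb P\Big(\big|\,\|(\varepsilon_1,\dots,\varepsilon_k)\|/\sigma-\sqrt k\,\big|>\omega\Big).
$$

**Theorem 6** (Monotonicity of the optimally tuned risk). Let $x_i\sim N(0,\Sigma)$ with $\Sigma\succ0$, and let $y_i=x_i^\top\beta+\varepsilon_i$. Assume the noise is independent of the features, with mean zero and variance $\sigma^2\in(0,\infty)$. Let $g:\mathbb R^p\to\mathbb R\cup\{+\infty\}$ be proper, closed, and convex, with a unique minimizer. For all $m>n$ and $\omega\ge1$,

$$
\Big(1-\frac{35\,\omega}{\sqrt m-\sqrt n}\Big)_+^2\,R_m^*\le R_n^*
$$

with probability at least $1-96\sqrt n\,e^{-\omega^2/2}-\pi_n(\omega)-\pi_m(\omega)$.

For Gaussian noise, $\pi_k(\omega)\le2e^{-\omega^2/2}$. The factor can then be taken to tend to one as soon as $m-n\gg\sqrt{n\log n}$. The condition on $g$ excludes cases such as $g=0$, where tuning has no effect.

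**Corollary 7** (Monotonicity in the aspect ratio). In Theorem 6, fix the noise law and let $p,\Sigma,\beta,g$ vary arbitrarily. If $n\to\infty$ and $\liminf m/n>1$, then $\mathbb P(R_m^*\le(1+\epsilon)R_n^*)\to1$ for every $\epsilon>0$.

In particular, consider problems indexed by $p$ for which $R_n^*$ converges in probability to a constant $\mathscr R^*(\phi)$ when $p/n\to\phi\in(0,\infty)$. Then $\mathscr R^*$ is nondecreasing in $\phi$.

## 4 Limits of Risk Monotonicity

### 4.1 Covariate Shift

Suppose the test features have covariance $\Sigma_0$ and the regression function is unchanged. The excess risk is then $\|b-\beta\|_{\Sigma_0}^2$. For ridge, its optimally tuned limit is monotone (Patil et al., 2024). This fails for the lasso.

**Theorem 8** (Non-monotonicity of the tuned lasso under shift). Take Assumption A with $\Sigma=I$, $\sigma=1$, and $\beta_j=j/p^{3/2}$. Let $g(b)=\sqrt n\|b\|_1$. Fix any $\phi_1>\phi_2>1$ and $\Lambda>0$. There are deterministic test covariances $\Sigma_0=\Sigma_0(p)$, with eigenvalues bounded away from $0$ and $\infty$, such that the almost sure limits

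$$
\mathscr E(\lambda,\phi)=\lim_{p/n\to\phi}\|\hat\beta_n^\lambda-\beta\|_{\Sigma_0}^2,\qquad \lambda>0,\ \phi>1,
$$

exist and satisfy

$$
\inf_{\lambda>0}\mathscr E(\lambda,\phi_2)>\Lambda\inf_{\lambda>0}\mathscr E(\lambda,\phi_1).
$$

The smaller ratio $\phi_2$ corresponds to more data. The reason for the failure is that the direction of the lasso's bias depends on the effective noise level. A test covariance can give little weight to the direction available at one sample size and large weight to all those available at another.

### 4.2 General Convex Losses

Let $W\sim N(0,1)$. For $c>0$, put $q=\mathbb P(|W|>c)$ and

$$
\ell_c(z)=z^2+\frac{100c^4}{q}(|z|-c)_+^2 .
$$

This function is even and strongly convex, and its derivative is Lipschitz.

**Theorem 9** (Non-monotonicity of tuned M-estimators). Take Assumption A with $\Sigma=I$ and $\|\beta\|=\sigma=1$. Let $\tilde\beta^\lambda$ minimize $\sum_i\ell_c(y_i-x_i^\top b)+\lambda\|b\|^2$. For every sufficiently large fixed $c$, we have $8q<c^{-4}$, and with probability tending to one,

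$$
\inf_{\lambda>0}\|\tilde\beta^\lambda-\beta\|\le\frac4{c^2}\ \text{ if }\frac pn\to c^{-4},
\qquad
\inf_{\lambda>0}\|\tilde\beta^\lambda-\beta\|\ge\frac1{4c}\ \text{ if }\frac pn\to8q .
$$

Here more data multiplies the optimal excess risk by at least $c^2/256$, although the model is well specified and the noise is Gaussian.

## 5 Discussion

For Gaussian features, in-distribution monotonicity is a property of the squared loss combined with convexity of the regularizer. It requires nothing specific to ridge. Monotonicity under distribution shift is more special, since it already fails for the lasso.

Two restrictions remain. All our results assume Gaussian features, whereas the asymptotic ridge theory needs only moment conditions. Also, Theorem 6 has a multiplicative slack on the total risk, so it says little about excess risks far below $\sigma^2$. Theorem 4 has no slack, but it does not allow the constraint to be chosen after seeing the data. We do not know whether $R_{n+1}^*\le_{\rm st}R_n^*$ always holds under Assumption A.

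---

# Supplement

## A Organization and Notation

Sections B, C, and D prove the results of Sections 2, 3, and 4. Section E states the two external theorems used in Sections C and D. Theorems 3 and 4 do not depend on them.

We use the whitened variables

$$
Z=X\Sigma^{-1/2},\qquad u=\Sigma^{1/2}(b-\beta),\qquad C=\Sigma^{1/2}(K-\beta).
$$

Then $Z$ has i.i.d. standard normal entries, $y-Xb=\varepsilon-Zu$, and $R(b)=\sigma^2+\|u\|^2$. The closed centered ball of radius $s$ is $\mathbb B_s$. The extreme singular values of $Z$ are $s_{\min}(Z)$ and $s_{\max}(Z)$. For an invertible matrix, $\operatorname{adj}M=\det(M)M^{-1}$. The vectors $\xi$ and $\zeta$ are standard Gaussian, in the sample space and the parameter space respectively.

## B Proofs in Section 2

### B.1 Proof of Proposition 2

If $n\ge p$, the objective is almost surely strongly convex, which gives the second claim.

For the first claim, intersect $C$ with balls of integer radius to reduce to compact $C$. Fix $\varepsilon$. The function $V(Z)=\min_{u\in C}\|\varepsilon-Zu\|^2$ is locally Lipschitz, so it is differentiable at almost every $Z$. At such a point, each minimizer $u$ gives a smooth majorant of $V$ that touches it. Hence

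$$
\nabla V(Z)=-2(\varepsilon-Zu)u^\top .
$$

By strict convexity, all minimizers have the same residual. If this residual is nonzero, the display determines $u$. ∎

### B.2 Proof of Theorem 3

Let $\rho_L$ be the supremum of the norms of the minimizers of $L(\varepsilon-Zu)$ over $C$, with value $+\infty$ if there are none. Let $\rho_{\rm LS}$ be this quantity for the squared loss. We must show that $\mathbb P(\rho_{\rm LS}>s)\le\mathbb P(\rho_L>s)$ for each $s\ge0$.

**Part (1) Reductions.** Take $s'>s$ with $C\cap\mathbb B_{s'}\ne\emptyset$. Replacing $C$ by $C\cap\mathbb B_{s'}$ does not change the event $\{\rho_L\le s\}$, for any loss.

To see this, suppose all minimizers over the smaller set lie in $\mathbb B_s$. They are then local, hence global, minimizers over $C$. The set of global minimizers is convex and has no point with norm in $(s,s']$, so it lies in $\mathbb B_s$. The converse is immediate.

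We may therefore assume that $C$ is compact. In this case $\rho_L$ is upper semicontinuous in the data, hence measurable. We may also assume $p\ge n+2$, by appending zero coordinates to the points of $C$ and independent Gaussian columns to $Z$. We discard the null event $\operatorname{rank}Z<n$ and put

$$
\Omega=\{\varepsilon\notin ZC\}.
$$

Off $\Omega$, every least squares solution has zero residual and so also minimizes $L$. Thus $\rho_{\rm LS}\le\rho_L$ there. It suffices to prove

$$
\mathbb E[f(\rho_{\rm LS}^2)\mathbf 1_\Omega]\le\mathbb E[f(\rho_L^2)\mathbf 1_\Omega] \tag{3}
$$

for every nondecreasing $f\in C^1(\mathbb R)$, since such functions approximate the indicator of $(s^2,\infty)$.

In Parts (2) and (3), we make three further assumptions:

- $\sigma>0$;
- $L$ is smooth;
- the support function $h(w)=\max_{u\in C}w^\top u$ is smooth on $\mathbb R^p\setminus\{0\}$.

**Part (2) Deforming the loss.** For $t>0$, let

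$$
L_t(r)=L(r)+\tfrac t2\|r\|^2,\qquad \psi_t=\nabla L_t .
$$

Since $\nabla L(0)=0$, convexity gives $r^\top\psi_t(r)\ge t\|r\|^2$. In particular, $\|\psi_t(r)\|\ge t\|r\|$.

A point $u\in C$ with residual $r=\varepsilon-Zu$ minimizes $L_t(\varepsilon-Zu)$ over $C$ if and only if it maximizes $w^\top u$ over $C$, where $w=Z^\top\psi_t(r)$. If $r\neq0$, then $w\ne0$, and this condition reads $u=\nabla h(w)$. The optimal residual is unique by strict convexity, and it is nonzero exactly on $\Omega$. Consequently, the minimizer $u_t$ is unique on $\Omega$, and

$$
T(r)=r+Z\,\nabla h\big(Z^\top\psi_t(r)\big)
$$

is a bijection from $\mathbb R^n\setminus\{0\}$ onto $\mathbb R^n\setminus ZC$. It maps the optimal residual to the noise.

Define

$$
A=\nabla^2h(w)\succeq0,\qquad S=A^{1/2},\qquad D=\nabla^2L_t(r)\succ0,\qquad M=I_p+SZ^\top DZS .
$$

The Jacobian determinant of $T$ is

$$
\det(I_n+ZAZ^\top D)=\det M\ge1. \tag{4}
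$$

So $T$ is a diffeomorphism, and $u_t$ is smooth in $t$ on $\Omega$ by the implicit function theorem. Differentiating $u_t=\nabla h(Z^\top\psi_t(\varepsilon-Zu_t))$ gives $\dot u_t=AZ^\top(r-DZ\dot u_t)$, that is,

$$
\dot u_t=SM^{-1}SZ^\top r. \tag{5}
$$

The gradient $\nabla h$ is homogeneous of degree zero. Hence

$$
Sw=0,\qquad \|A\|_{\rm op}\le c_h/\|w\| \tag{6}
$$

for a constant $c_h$. Since $\|w\|\ge t\,s_{\min}(Z)\|r\|$, we obtain

$$
\|\dot u_t\|\le\frac{c_h}{t}\,\frac{s_{\max}(Z)}{s_{\min}(Z)}.
$$

This bound is integrable by Cauchy–Schwarz, because $\mathbb E\operatorname{tr}(ZZ^\top)^{-1}=n/(p-n-1)$. The event $\Omega$ does not depend on $t$, and $C$ is bounded. Fubini's theorem therefore gives, for $0<t_0<t_1$,

$$
\mathbb E\big[\{f(\|u_{t_1}\|^2)-f(\|u_{t_0}\|^2)\}\mathbf 1_\Omega\big]=2\int_{t_0}^{t_1}J_t\,dt,
\qquad
J_t=\mathbb E\big[f'(\|u_t\|^2)\,u_t^\top\dot u_t\,\mathbf 1_\Omega\big]. \tag{7}
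$$

**Part (3) The sign of $J_t$.** Let $\gamma$ be the $N(0,\sigma^2I_n)$ density. For each $Z$, substitute $\varepsilon=T(r)$. By (4) and (5),

$$
J_t=\int_{r\ne0}\mathbb E_Z\Big[f'(\|u\|^2)\,(Su)^\top\operatorname{adj}(M)\,SZ^\top r\ \gamma(r+Zu)\Big]dr, \tag{8}
$$

where now $u=\nabla h(Z^\top\psi_t(r))$. The integral converges absolutely by Part (2).

Fix $r\ne0$, so that $D$ and $q_0=\psi_t(r)/\|\psi_t(r)\|$ are deterministic. Choose an orthonormal basis $q_1,\dots,q_{n-1}$ of $q_0^\perp$ that diagonalizes the restriction of the quadratic form $D$ to that subspace. Put

$$
d_i=q_i^\top Dq_i>0,\qquad r_i=q_i^\top r,\qquad z_i=Z^\top q_i .
$$

The vectors $z_0,\dots,z_{n-1}$ are i.i.d. $N(0,I_p)$. Condition on $z_0$. Since $w=\|\psi_t(r)\|z_0$, this fixes $u$ and $S$, and (6) gives $Sz_0=0$. Therefore

$$
M=I_p+\sum_{i\ge1}d_i(Sz_i)(Sz_i)^\top,\qquad SZ^\top r=\sum_{i\ge1}r_iSz_i .
$$

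The weight $\gamma(r+Zu)$ is proportional to $\prod_{i\ge0}\exp\{-(r_i+u^\top z_i)^2/(2\sigma^2)\}$. Absorb it into the law of $z_1,\dots,z_{n-1}$, and write $\tilde{\mathbb E}$ for expectation under the normalized law. These vectors remain independent and Gaussian. Completing the square gives

$$
\tilde{\mathbb E}z_i=-\frac{r_i}{\sigma^2+\|u\|^2}\,u .
$$

Let $M_i=M-d_i(Sz_i)(Sz_i)^\top$. This matrix is positive definite and independent of $z_i$. The Sherman–Morrison formula and the matrix determinant lemma give

$$
\operatorname{adj}(M)Sz_i=\operatorname{adj}(M_i)Sz_i .
$$

Combining these facts,

$$
\tilde{\mathbb E}\big[(Su)^\top\operatorname{adj}(M)SZ^\top r\big]
=-\sum_{i\ge1}\frac{r_i^2}{\sigma^2+\|u\|^2}\,(Su)^\top\tilde{\mathbb E}[\operatorname{adj}M_i]\,(Su)\le0 .
$$

The remaining factors in (8) are nonnegative functions of $(r,z_0)$, so $J_t\le0$.

The point $u_t$ minimizes $\frac12\|\varepsilon-Zu\|^2+L(\varepsilon-Zu)/t$ over the compact set $C$. As $t\to\infty$, it converges on $\Omega$ to the unique least squares solution $\hat u$. By (7),

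$$
\mathbb E[f(\|\hat u\|^2)\mathbf 1_\Omega]\le\mathbb E[f(\|u_t\|^2)\mathbf 1_\Omega]\qquad\text{for all }t>0. \tag{9}
$$

**Part (4) Removing the extra assumptions.** Let $C$ be any nonempty compact convex set, $L$ any loss, and $\sigma\ge0$. We smooth the support function in a standard way (compare Schneider, 2014, Section 3.4):

$$
h_j(w)=\mathbb E\,h\big(w+\|w\|\zeta/j\big)+\|w\|/j .
$$

The map $(w,a)\mapsto\mathbb E h(w+a\zeta)$ is jointly convex and even in $a$, hence nondecreasing in $a\ge0$. It follows that $h_j$ is convex. It is also positively homogeneous and smooth away from zero. So it is the support function of a compact convex set $C_j$. Jensen's inequality and the Lipschitz property of $h$ give

$$
C+\mathbb B_{1/j}\subseteq C_j\subseteq C+\mathbb B_{O(1/j)}.
$$

Next, there are smooth losses $L^{(j)}$ converging to $L$ locally uniformly. Indeed, the Moreau envelopes of $L$ are $C^1$ losses that converge to $L$ locally uniformly. Mollify an envelope and subtract the linear function given by its gradient at zero. That gradient tends to zero with the mollification radius, so a diagonal sequence works.

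Finally, write $\varepsilon=\sigma\xi$, and put $\varepsilon^{(j)}=(\sigma+j^{-2})\xi$ and $\Omega_j=\{\varepsilon^{(j)}\notin ZC_j\}$. On $\Omega$, the event $\Omega_j$ holds for large $j$ by compactness. Off $\Omega$, we have $\varepsilon=Zu$ for some $u\in C$. Then $\varepsilon^{(j)}=Z(u+j^{-2}Z^\dagger\xi)\in ZC_j$ for large $j$. Thus $\mathbf 1_{\Omega_j}\to\mathbf 1_\Omega$ almost surely.

Apply (9) to $(C_j,L^{(j)},\varepsilon^{(j)})$ with $t=1/j$. Call the two solutions $\hat u^{(j)}$ and $u^{(j)}$. The objectives converge locally uniformly and the sets converge in Hausdorff distance, so limit points of solutions solve the limiting problems. Almost surely on $\Omega$, we therefore have

$$
\limsup_j\|u^{(j)}\|\le\rho_L,\qquad \|\hat u^{(j)}\|\to\rho_{\rm LS},
$$

where the second statement uses Proposition 2. Bounded convergence and the reverse Fatou lemma give (3). ∎

## C Proofs in Section 3

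### C.1 Proofs of Theorem 4 and Corollary 5

On $\mathbb R^{n+1}$, take the loss $L(r)=\sum_{i\le n}r_i^2$. Then $R_{n+1}(K;L)=R_n(K)$, and Theorem 3 gives Theorem 4.

Stochastic order implies the order of means and of quantiles. Taking infima over $t$ proves the first part of Corollary 5. For the second part, $R(\hat b_m)\le R_m(K)\le_{\rm st}R_n(K)$. By Proposition 2, $R_n(K)=R(\hat b_n)$ almost surely on $\{y\notin XK\}$. ∎

### C.2 Proof of Theorem 6

Condition on noise satisfying $|\,\|\varepsilon_{1:k}\|/\sigma-\sqrt k\,|\le\omega$ for $k\in\{n,m\}$. This costs probability at most $\pi_n(\omega)+\pi_m(\omega)$. Put $N(u)=(\sigma^2+\|u\|^2)^{1/2}$. For a nonempty compact set $U$, define

$$
v_k(U)=\min_{u\in U}\|\varepsilon_{1:k}-Z_{1:k}u\|,\qquad
\Psi_k(U)=\mathbb E\min_{u\in U}\{\sqrt k\,N(u)-\zeta^\top u\}.
$$

Lemma C.1 below compares these two quantities, with failure probability $\theta=12e^{-\omega^2/2}$.

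**Part (1) A deterministic radius.** Let $\Delta=\sqrt m-\sqrt n$ and $\kappa=35\omega/\Delta$. We may assume $\kappa<1$. To each $r\ge\sigma$, associate

$$
\rho=r/(1-\kappa),\qquad\delta=5\omega\rho,\qquad\text{so that}\quad\Delta(\rho-r)=7\delta .
$$

Let $C_t$ be the whitened sublevel set $\{g\le t\}$. It is compact, because $g$ is closed and convex with a unique minimizer. Put $C_t(r)=C_t\cap\{N\le r\}$. When $C_t(r)\ne\emptyset$, write

$$
F_1(t)=\Psi_n(C_t(r)),\qquad F_2(t)=\Psi_n(C_t(\rho)).
$$

Call $(t,r)$ *stable* if $C_t(r)\neq\emptyset$ and

$$
F_1(t)\le F_2(t)+4\delta,\qquad F_2(t)\ge-\delta .
$$

For $t=\min g$, the set $C_t$ is a single point, and $(t,r)$ is stable whenever $C_t(r)\ne\emptyset$. So the infimum $r_*$ of the radii of stable pairs lies in $[\sigma,\infty)$.

**Part (2) Lower bound at sample size $n$.** Fix $r\in[\sigma,r_*)$, and consider only those $t$ with $C_t(r)\ne\emptyset$. We have $F_2\le F_1\le\sqrt n\,r\le J\delta$, where $J=\lceil\sqrt n/5\rceil\le\sqrt n$. For $j=-1,\dots,J$, consider the two events

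$$
\begin{aligned}
&v_n(C_t(r))\ge(j-1)\delta\quad\text{for all }t\text{ with }F_1(t)\ge j\delta,\\
&v_n(C_t(\rho))\le(j+1)\delta\quad\text{for all }t\text{ with }F_2(t)\le j\delta .
\end{aligned}
$$

For a single $t$, each inequality fails with probability at most $\theta$ by Lemma C.1. The failure events are nested in $t$, so the same bound holds for all eligible $t$ together. Hence all $2(J+2)\le6\sqrt n$ events hold with probability at least $1-6\sqrt n\,\theta$. When they do, every $t$ satisfies

$$
v_n(C_t(r))\ge F_1(t)-2\delta, \tag{10}
$$

$$
v_n(C_t(\rho))>0\ \Longrightarrow\ F_2(t)>-\delta\ \text{ and }\ v_n(C_t(\rho))\le F_2(t)+2\delta . \tag{11}
$$

Suppose some solution $\hat\beta_n^\lambda$ has risk at most $r^2$, and put $t=g(\hat\beta_n^\lambda)$. This solution minimizes the residual norm over $\{g\le t\}$, so $v_n(C_t(r))=v_n(C_t(\rho))$.

If this common value is positive, (10) and (11) show that $(t,r)$ is stable. If it is zero, the optimality condition for (2) gives $0\in\partial g(\hat\beta_n^\lambda)$. Then $t=\min g$, and $(t,r)$ is again stable. Both cases contradict $r<r_*$. Letting $r\uparrow r_*$ yields

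$$
\mathbb P(R_n^*<r_*^2)\le6\sqrt n\,\theta, \tag{12}
$$

which is trivial if $r_*=\sigma$.

**Part (3) Upper bound at sample size $m$.** Let $(t,r)$ be stable, and put $U=C_t\cap\{N=\rho\}$. We claim that, with probability at least $1-2\theta$, every least squares solution over $C_t$ from $m$ observations has $N<\rho$.

If $U$ is empty, this follows from the connectedness of $C_t$. Otherwise,

$$
\Psi_m(U)\ge\Delta\rho+F_2(t),\qquad \Psi_m(C_t(r))\le\Delta r+F_1(t).
$$

By Lemma C.1 and stability, with probability at least $1-2\theta$,

$$
v_m(U)\ge\Delta r+F_2(t)+6\delta>\Delta r+F_2(t)+5\delta\ge v_m(C_t(r)).
$$

The positive part in the lemma can be dropped because $F_2(t)\ge-\delta$. Suppose a solution had $N\ge\rho$. The segment joining it to the best point of $C_t(r)$ would meet $U$. By convexity, the residual norm there would be at most $v_m(C_t(r))$, contradicting the display. This proves the claim.

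Lemma C.2 now gives $\mathbb P(R_m^*>\rho^2)\le2\theta$. Taking stable radii that decrease to $r_*$, we get $\mathbb P((1-\kappa)^2R_m^*>r_*^2)\le2\theta$. Together with (12), the failure probability is at most $8\sqrt n\,\theta=96\sqrt n\,e^{-\omega^2/2}$. ∎

### C.3 Proof of Corollary 7

Take $\omega=\epsilon'(\sqrt m-\sqrt n)$ for a small fixed $\epsilon'>0$. This is eventually at least a positive constant times $\sqrt m$. Hence $\sqrt n\,e^{-\omega^2/2}\to0$, and $\pi_n(\omega),\pi_m(\omega)\to0$ by the law of large numbers. The factor in Theorem 6 is $(1-35\epsilon')^2$, which can be made arbitrarily close to one. ∎

### C.4 Helper Lemmas

**Lemma C.1** (Residual norms). Fix noise with $|\,\|\varepsilon_{1:k}\|/\sigma-\sqrt k\,|\le\omega$, where $\omega\ge1$. Let $U\subseteq\{N\le\rho\}$ be nonempty and compact. Then

$$
\mathbb P\big(v_k(U)<\Psi_k(U)-5\omega\rho\big)\le12e^{-\omega^2/2}.
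$$

If $U$ is also convex, then

$$
\mathbb P\big(v_k(U)>(\Psi_k(U)+5\omega\rho)_+\big)\le12e^{-\omega^2/2}.
$$

*Proof.* Write $\varepsilon=\varepsilon_{1:k}$, and express the residual norm as a maximum over the unit ball. The auxiliary value in Fact E.1 is then $G_+$, where

$$
G=\min_{u\in U}\big\{\big\|\varepsilon+\|u\|\xi\big\|-\zeta^\top u\big\}.
$$

Split $\xi$ into its coordinate $\xi_1$ along $\varepsilon$ and its orthogonal part $\xi_\perp$. If $\varepsilon=0$, use any direction. With probability at least $1-4e^{-\omega^2/2}$, we have $|\xi_1|\le\omega$ and $|\,\|\xi_\perp\|-\sqrt{k-1}\,|\le\omega$. The latter implies $|\,\|\xi_\perp\|-\sqrt k\,|\le2\omega$.

Put $a=\|u\|$. The number $\|\varepsilon+a\xi\|$ is the length of the planar vector $(\|\varepsilon\|+a\xi_1,\ a\|\xi_\perp\|)$. On the event above, this vector is within $\omega\sigma+3\omega a\le4\omega\rho$ of $\sqrt k(\sigma,a)$, whose length is $\sqrt kN(u)$.

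The minimum defining $\Psi_k(U)$ is $\rho$-Lipschitz in $\zeta$. By Gaussian concentration, it is within $\omega\rho$ of its mean with probability at least $1-2e^{-\omega^2/2}$. So $|G-\Psi_k(U)|\le5\omega\rho$ with probability at least $1-6e^{-\omega^2/2}$. Fact E.1 gives both claims. ∎

**Lemma C.2** (Constraints and penalties). For $g$ as in Theorem 6 and $t\ge\min g$, we have $R_m^*\le R_m(\{g\le t\})$.

*Proof.* If $t=\min g$, all solutions of (2) converge to the minimizer of $g$ as $\lambda\to\infty$, and the claim follows. Otherwise, let $\hat b$ be a constrained solution. Slater's condition provides a multiplier $\lambda\ge0$.

If $\lambda>0$, then $g(\hat b)=t$ and $\hat b$ solves (2). All solutions of (2) at this $\lambda$ have the same fitted values and the same penalty. They therefore all solve the constrained problem.

If $\lambda=0$, then $\hat b$ minimizes the squared loss on the domain of $g$. For each $\lambda'>0$, comparison with $\hat b$ gives $g(\hat\beta_m^{\lambda'})\le t$. It also shows that the loss at $\hat\beta_m^{\lambda'}$ exceeds its minimum by at most $\lambda'(t-\min g)$. By compactness, limit points exist as $\lambda'\to0$, and they solve the constrained problem. ∎

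## D Proofs in Section 4

### D.1 Proof of Theorem 8

We use the notation of Fact E.2.

**Part (1) Bias profiles.** For $s\ge0$ and $\alpha\in(0,\infty]$, define

$$
c_{s,\alpha}(b)=\int_0^b\mathbb P(|sz+W|\le\alpha)\,dz .
$$

Then $\mathbb E\,\eta(b+\tau W;\alpha\tau)-b=-c_{1/\tau,\alpha}(b)$, because both sides vanish at zero and have the same derivative.

Let $\Gamma$ be the closure of the set of pairs $(1/\tau,\alpha)$ that arise at $\phi_2$ as $\lambda$ varies. By (14), $\tau\ge1$ and

$$
\mathbb P(|W|>\alpha)\le\mathbb P(|B+\tau W|>\alpha\tau)<1/\phi_2<1 .
$$

So $\Gamma$ is a compact subset of $[0,1]\times[\alpha_0,\infty]$ for some $\alpha_0>0$. The map $(s,\alpha)\mapsto c_{s,\alpha}$ is continuous from $\Gamma$ into $L^2[0,1]$.

Let $(s_1,\alpha_1)$ be the pair for $(\lambda,\phi)=(1,\phi_1)$, and let $c_1$ be its profile. This pair is not in $\Gamma$. Otherwise, by continuity, the equation in (14) would hold there with both $\phi_1$ and $\phi_2$.

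**Part (2) Separation.** No profile from $\Gamma$ is a multiple of $c_1$. Suppose one were. Its derivative is positive and real analytic, so for some $a>0$,

$$
\mathbb P(|sz+W|\le\alpha)=a\,\mathbb P(|s_1z+W|\le\alpha_1)\qquad\text{for all }z\in\mathbb R .
$$

Letting $z\to\infty$ forces $s>0$ and $\alpha<\infty$. The left side then has Fourier transform $2\nu^{-1}\sin(\alpha\nu/s)e^{-\nu^2/(2s^2)}$. Its first positive zero determines $\alpha/s$, and its Gaussian factor determines $s$. Thus $(s,\alpha)=(s_1,\alpha_1)$, a contradiction.

Let $P$ be the orthogonal projection onto $c_1^\perp$ in $L^2[0,1]$. By compactness, $d=\min_\Gamma\|Pc_{s,\alpha}\|>0$. Choose a finite $d/2$-net among the profiles from $\Gamma$. Let $V$ be the span of the images of the net under $P$, and let $P_V$ be the projection onto $V$. Then $V$ is finite-dimensional and consists of Lipschitz functions. Moreover,

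$$
P_Vc_1=0,\qquad\|P_Vc_{s,\alpha}\|\ge d/2\quad\text{on }\Gamma .
$$

**Part (3) The test covariance.** Let $f_1,\dots,f_k$ be an orthonormal basis of $V$. Put $a_i=p^{-1/2}(f_i(j/p))_{j\le p}$ and, for $\kappa>0$,

$$
\Sigma_0=\kappa I+\sum_{i\le k}a_ia_i^\top .
$$

Its eigenvalues lie in $[\kappa,\kappa+1+o(1)]$. Extend each $f_i$ to a bounded Lipschitz function on $\mathbb R$. Apply Fact E.2 to the functions $(z-b)^2$ and $f_i(b)(z-b)$. This gives

$$
\mathscr E(\lambda,\phi)=\kappa\,\mathrm{mse}(\tau,\alpha)+\|P_Vc_{1/\tau,\alpha}\|^2 .
$$

Hence $\inf_\lambda\mathscr E(\lambda,\phi_2)\ge d^2/4$, while $\mathscr E(1,\phi_1)=\kappa\,\mathrm{mse}(1/s_1,\alpha_1)$. The constant $d$ does not depend on $\kappa$, so a sufficiently small $\kappa$ proves the theorem. ∎

### D.2 Proof of Theorem 9

Let $Q=[-c,c]^n$. The Gaussian tail expansion gives, as $c\to\infty$,

$$
\mathbb E(|W|-c)_+^2\sim\frac{2q}{c^2},\qquad
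\mathbb E\big(\sqrt{1+2/c^2}\,|W|-c\big)_+^2\sim\frac{2e\,q}{c^2}. \tag{13}
$$

Fix a large $c$. Then $8q<c^{-6}$, and the second expectation is below $6q/c^2$. The assertions below hold with probability tending to one as $n\to\infty$.

**Part (1) Fitting all residuals into the cube.** Let $\varepsilon'\sim N(0,vI_n)$. Let $Z'$ be an independent $n\times p'$ standard Gaussian matrix, with $p'/n\to\phi$. Suppose

$$
v+a^2\le1+2/c^2,\qquad a^2\phi\ge8q/c^2 .
$$

We claim that $\varepsilon'-Z'u\in Q$ for some $u$ with $\|u\|\le a$.

Write $\operatorname{dist}(z,Q)=\max_{\|w\|\le1}(w^\top z-c\|w\|_1)$. Conditionally on $\varepsilon'$, apply Fact E.1 to $\min_{\|u\|\le a}\operatorname{dist}(\varepsilon'-Z'u,Q)$. The choice $u=a\zeta/\|\zeta\|$ bounds the auxiliary value by

$$
\big(\operatorname{dist}(\varepsilon'+a\xi,Q)-a\|\zeta\|\big)_+ .
$$

This vanishes by the law of large numbers, since $6q/c^2<a^2\phi$. The claim follows.

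**Part (2) Upper bound when $p/n\to c^{-4}$.** Part (1), with $v=1$ and $a=c^{-2}$, gives $\bar u$ with $\|\bar u\|\le c^{-2}$ and $\varepsilon-Z\bar u\in Q$. As $\lambda\to0$, the error $\tilde\beta^\lambda-\beta$ converges to the unpenalized error $u_0$. Since $\ell_c(z)\ge z^2$ with equality on $[-c,c]$, we have $\|\varepsilon-Zu_0\|\le\|\varepsilon-Z\bar u\|$.

Let $\hat u$ be the ordinary least squares error. By Pythagoras, $\|Z(u_0-\hat u)\|\le\|Z(\bar u-\hat u)\|$. Therefore

$$
\|u_0\|\le\|\hat u\|+\frac{s_{\max}(Z)}{s_{\min}(Z)}\big(\|\bar u\|+\|\hat u\|\big).
$$

Here $\|\hat u\|^2\to c^{-4}/(1-c^{-4})$, and the singular value ratio tends to $(1+c^{-2})/(1-c^{-2})$. For large $c$, it follows that $\|u_0\|\le4c^{-2}$.

**Part (3) Lower bound when $p/n\to8q$.** Put $s=1/(4c)$. Apply Part (1) to $\varepsilon'=\varepsilon+2sZ\beta$ and the restriction of $Z$ to $\beta^\perp$, with $v=1+4s^2$ and $a=4s$. This gives $\bar u=-2s\beta+u'$ with $u'\perp\beta$, $\|u'\|\le4s$, and $\varepsilon-Z\bar u\in Q$. For large $c$,

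$$
\|\beta+\bar u\|^2\le(1-2s)^2+16s^2\le(1-s)^2 .
$$

Suppose that $u=\tilde\beta^\lambda-\beta$ has norm at most $s$ for some $\lambda$. Then $\|\tilde\beta^\lambda\|\ge1-s\ge\|\beta+\bar u\|$. By optimality, the loss at $u$ is at most the loss at $\bar u$, which is at most $c^2n$. Consequently,

$$
\operatorname{dist}(\varepsilon-Zu,Q)\le\frac{\sqrt{qn}}{10c}.
$$

Let $\mathcal I=\{i:|\varepsilon_i|>c\}$. This set is independent of $Z$ and satisfies $|\mathcal I|/n\to q$. So the corresponding rows obey $\|Z_{\mathcal I}\|_{\rm op}/\sqrt{qn}\to1+\sqrt8$. The triangle inequality on the coordinates in $\mathcal I$ gives

$$
\operatorname{dist}(\varepsilon,Q)\le\operatorname{dist}(\varepsilon-Zu,Q)+s\|Z_{\mathcal I}\|_{\rm op}\le1.1\,\frac{\sqrt{qn}}c .
$$

By (13) and the law of large numbers, the left side is at least $1.3\sqrt{qn}/c$. None of the events used depends on $\lambda$, so this contradiction excludes all $\lambda$ at once. ∎

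## E Technical Facts

**Fact E.1** (Gaussian min–max theorem; Gordon, 1988; Thrampoulidis et al., 2015). Let $Z\in\mathbb R^{k\times p}$, $\xi\in\mathbb R^k$, and $\zeta\in\mathbb R^p$ have independent standard normal entries. Let $U\subset\mathbb R^p$ and $\mathcal W\subset\mathbb R^k$ be nonempty and compact, and let $F$ be continuous on $U\times\mathcal W$. Define

$$
\Phi=\min_{u\in U}\max_{w\in\mathcal W}\{F(u,w)-w^\top Zu\},
$$

$$
\Phi'=\min_{u\in U}\max_{w\in\mathcal W}\{F(u,w)+\|u\|\xi^\top w-\|w\|\zeta^\top u\}.
$$

Then $\mathbb P(\Phi<a)\le2\mathbb P(\Phi'\le a)$ for every real $a$. If both sets are convex and $F$ is convex–concave, then also $\mathbb P(\Phi>a)\le2\mathbb P(\Phi'\ge a)$.

We call $\Phi'$ the auxiliary value. Monotone limits in $a$ allow strict inequalities inside both probabilities on the right.

**Fact E.2** (Lasso asymptotics; Bayati and Montanari, 2012, Theorem 1.5, rescaled). Work in the setting of Theorem 8, with $\lambda>0$ fixed and $p/n\to\phi>1$. Let $B\sim\mathrm{Unif}[0,1]$ and $W\sim N(0,1)$ be independent. Define

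$$
\eta(z;a)=\operatorname{sign}(z)(|z|-a)_+,\qquad \mathrm{mse}(\tau,\alpha)=\mathbb E\{\eta(B+\tau W;\alpha\tau)-B\}^2 .
$$

There are $\tau,\alpha\in(0,\infty)$, depending on $(\lambda,\phi)$, that satisfy

$$
\tau^2=\phi\{1+\mathrm{mse}(\tau,\alpha)\},\qquad\phi\,\mathbb P(|B+\tau W|>\alpha\tau)<1, \tag{14}
$$

and have the following property. If $F:\mathbb R^2\to\mathbb R$ obeys $|F(a)-F(a')|\le c_F(1+\|a\|+\|a'\|)\|a-a'\|$ for some constant $c_F$, then almost surely

$$
\frac1p\sum_{j=1}^pF\big(\sqrt p\,\hat\beta^\lambda_{n,j},\,j/p\big)\to\mathbb E\,F\big(\eta(B+\tau W;\alpha\tau),B\big).
$$

The inequality in (14) is the positivity of $\lambda$ in their calibration formula.
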